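\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title[Local homology of homogeneous ANR-spaces]
{Local homology of homogeneous ANR-spaces below the top dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Valov proved that a finite-dimensional homogeneous $ANR$-compactum has small neighborhoods whose homology in the top degrees resembles that of Euclidean balls. We extend his theorem to locally compact, locally homogeneous $ANR$'s of any dimension and, for coefficients in a field $F$, to lower degrees. The main step is the following criterion: if $H_n(X,X\setminus\{x\};F)\neq0$ and the local homology groups in the degrees $(n+3)/2<q\leq n$ are finite-dimensional, then $X$ is an $F$-homology $n$-manifold. It follows that $H_3(X,X\setminus\{x\};F)=0$ whenever $4\leq\dim_FX\leq\infty$. If $\dim_FX=4$, the local homology is therefore concentrated in the top degree.
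\end{abstract}
\maketitle

\section{Introduction}
Bing and Borsuk \cite{bb} asked how closely a homogeneous $ANR$ has to resemble a manifold. In homological terms, one would like to know whether its local homology vanishes below the top degree, and whether the top group has rank one. Bredon \cite{br1} and Bryant \cite{bry} proved both for finite-dimensional spaces, assuming that all local homology groups are finitely generated. Without that assumption, Krupski's theorem \cite{kr} gives the vanishing in degrees $\leq2$ when $\dim X>2$. The vanishing in higher degrees was shown in \cite{v4} to be equivalent to a general position property.

Here we prove the vanishing in degree three over a field, and we weaken the hypothesis of Bredon and Bryant in every dimension. This leads to a stronger form of Valov's description \cite[Theorem 1.1]{v1} of small neighborhoods.

An {\em $ANR$-space} is a locally compact separable metric $ANR$, possibly of infinite dimension. It is {\em locally homogeneous} if for any two points $x,y$ some open neighborhood of $x$ is homeomorphic to an open neighborhood of $y$ by a map taking $x$ to $y$. We write $H_q$ for reduced \v{C}ech homology and $H^s_q$ for singular homology (reduced, in the case of a single space). For a locally homogeneous $X$, the isomorphism type of
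$$L_q(G)=H^s_q(X,X\setminus\{x\};G)$$
does not depend on $x$. If $F$ is a field, such a space is an {\em $F$-homology $n$-manifold} when its cohomological dimension $\dim_FX$ is $n$, $L_n(F)\cong F$, and $L_q(F)=0$ for $q\neq n$.

We use the terminology of \cite{bb} and \cite{v1}. A compactum $K\supset A$ is a {\em $q$-homology membrane spanned on $A$} for $\gamma\in H_q(A;G)$ if $K$ is minimal among its closed subsets which contain $A$ and in which $\gamma$ becomes zero. A {\em homological $(q,G)$-bubble} is a compactum whose group $H_q(\,\cdot\,;G)$ is non-zero, while that of each proper closed subset is zero. An integer $k\geq1$ belongs to $\mathcal H_{X,G}$ if $H_{k-1}(A;G)\to H_{k-1}(K;G)$ fails to be injective for some compact sets $A\subset K\subset X$.

\begin{thm}\label{main}
Let $X$ be a connected, locally homogeneous $ANR$-space and $x\in X$. There is a decreasing basis $\{U_k\}$ at $x$ of open sets with compact closures having the following property. If $G$ is an abelian group, $n\geq2$, $n\in\mathcal H_{X,G}$ and $n+1\notin\mathcal H_{X,G}$, then for almost all $k$:
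\begin{itemize}
\item[(1)] $\overline U_k$ is an $(n-1)$-homology membrane spanned on $\bd U_k=\bd\overline U_k$ for each non-zero element of $H_{n-1}(\bd U_k;G)$;
\item[(2)] $H_q(\overline U_k;G)=0$ for all $q\geq n-1$, and both $U_k$ and $X\setminus\overline U_k$ are connected;
\item[(3)] $\bd U_k$ is a homological $(n-1,G)$-bubble.
\end{itemize}
If $G$ is a field, then also for almost all $k$:
\begin{itemize}
\item[(4)] the homomorphism $H_q(\bd U_k;G)\to H_q(\overline U_{k-1}\setminus U_{k+1};G)$ is zero for $q\leq\min\{2,n-2\}$;
\item[(5)] $H_{n-1}(\bd U_k;G)$ has finite dimension $b_k$.
\end{itemize}
If $G$ is a field and $n\leq5$, then either $X$ is a $G$-homology $n$-manifold and almost all $b_k$ equal $1$, or $n\geq4$ and $b_k\to\infty$.
\end{thm}

Conditions (1)--(3) were obtained in \cite{v1} for finite-dimensional homogeneous compacta, with $q=n-1,n$ in (2). Their cohomological counterparts, for homogeneous $ANR$-spaces and countable $G$ with $\dim_GX<\infty$, are in \cite{v3}. Those theorems concern only the top degrees. For $n=4$, condition (4) covers every degree below $n-1$.

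Condition (4) and the last assertion of Theorem \ref{main} come from the next theorem, proved in Section 3.

\begin{thm}\label{crit}
Let $X$ be a locally homogeneous $ANR$-space, $F$ a field and $L_n(F)\neq0$. Each of the following conditions implies that $X$ is an $F$-homology $n$-manifold:
\begin{itemize}
\item[(i)] $L_q(F)$ is finite-dimensional for all $q$ with $(n+3)/2<q\leq n$;
\item[(ii)] $L_n(F)$ is finite-dimensional and $L_q(F)=0$ for $q<n$.
\end{itemize}
\end{thm}

Nothing is assumed here about $\dim X$ or about the degrees above $n$. Since condition (i) is empty for $n\leq3$, we obtain a vanishing theorem with no finiteness hypothesis.

\begin{cor}\label{van}
Let $X$ be a locally homogeneous $ANR$-space and $F$ a field.
\begin{itemize}
\item[(1)] If $4\leq\dim_FX\leq\infty$, then $L_q(F)=0$ for all $q\leq3$.
\item[(2)] If $\dim_FX=4$, then $L_q(F)\neq0$ exactly when $q=4$.
\item[(3)] If $\dim_FX=n\in\{4,5\}$, then $X$ is an $F$-homology manifold if and only if $L_n(F)$ is finite-dimensional.
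\end{itemize}
\end{cor}

According to \cite[Theorem 1.4]{v3}, $\dim_FX=\dim X$ when $X$ is finite-dimensional; we do not use that statement.

Our results stop short of a full answer to the two questions above. We do not decide whether $L_q(F)=0$ for $4\leq q<\dim_FX$, or whether $b_k\to\infty$ can occur. With integer coefficients, Corollary \ref{van}(1) shows only that $L_3(\mathbb Z)$ is a divisible torsion group if $\dim_FX\geq4$ for all fields $F$.

\section{Local homological properties in the top dimension}

The notation $V\Subset W$ means that $\overline V$ is a compact subset of $W$. Fix an abelian group $G$, which will be suppressed. Let $\LL_q$ be the sheaf generated by $V\mapsto H^s_q(X,X\setminus\overline V)$. Its stalk at $x$ is $H^s_q(X,X\setminus\{x\})$.

Our first statement is a unique continuation property. Baire category arguments of this kind go back to Bredon \cite{br1}; see also \cite{dw}.

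\begin{pro}\label{uc}
Let $X$ be a locally homogeneous $ANR$-space. If a section of $\LL_q$ over a connected open set vanishes at one point, then it vanishes identically.
\end{pro}

\begin{proof}
The zero set of a section is open, so we have to show that it is closed. Assume first that $G$ is countable, and take a countable base of open sets $V\Subset X$. Separable $ANR$'s have the homotopy type of countable complexes, so the groups $H^s_q(X,X\setminus\overline V)$ are countable. Each element $c$ of one of these groups has an open zero set $N_c\subset V$. By Baire's theorem, some point $x_0$ lies in none of the nowhere dense sets $\bd N_c$. Every section defined near $x_0$ agrees near $x_0$ with some $c$. Hence, if it is non-zero at $x_0$, it is non-zero throughout a neighborhood of $x_0$. By excision and local homogeneity, every point of $X$ has this property.

For arbitrary $G$, let $V$ be connected and let $c\in H^s_q(X,X\setminus\overline V;G)$ vanish at $y\in V$. The chains which represent $c$ and witness its vanishing have coefficients in a countable subgroup of $G$. By the first case, $c$ vanishes at all points of $V$. Every section is locally of this form, and the assertion follows.
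\end{proof}

Recall that in a connected, locally connected and locally compact metric space, every compact set lies in a continuum. The next lemma uses a classical countability argument, which also appears in \cite[Section 3]{v3}.

\begin{lem}\label{basis}
Let $X$ be a connected $ANR$-space such that $X\setminus\{x\}$ is non-empty and connected. Then $x$ has arbitrarily small open neighborhoods $U\Subset X$ such that $U$ and $X\setminus\overline U$ are connected and have the same boundary.
\end{lem}

\begin{proof}
Let $N\Subset X$ be an open neighborhood of $x$ with $\overline N\neq X$. Add to $X\setminus N$ a continuum in $X\setminus\{x\}$ containing $\bd N$. The result is a closed connected set $Y$ missing $x$. For $0<t<d(x,Y)$ let $V_t$ be the component of $x$ in the open ball of radius $t$ about $x$. Let $E_t$ be the component of $X\setminus\overline V_t$ containing $Y$, and $U_t\subset N$ the component of $X\setminus\overline E_t$ containing $V_t$. Since $\bd E_t\subset\overline V_t$ and $\bd U_t\subset\overline E_t$, the sets $U_t$ and $E_t$ have the same boundary $S_t$. It remains to find $t$ for which the open set $R_t=X\setminus(\overline U_t\cup\overline E_t)$ is empty.

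If $s<t$, then $\overline V_s\subset V_t$ and $\overline E_t\subset E_s$. The closure of a component of $R_s$ meets $S_s\subset V_t$ and misses $E_s$, so it lies in $U_t$. Thus the sets $R_t$ are pairwise disjoint, and only countably many of them are non-empty.
\end{proof}

We now obtain a version of the Jordan--Brouwer theorem. Claim 2 below is the argument normally used for the top homology of a manifold, see \cite[VIII.3]{do}.

\begin{pro}\label{jb}
Let $X$ be an $ANR$-space, $n\geq2$, $n\in\mathcal H_{X,G}$ and $n+1\notin\mathcal H_{X,G}$. Then $\LL_n\neq0$. Suppose that $\Omega$ is open and contractible in $X$, and that $A\subset\Omega$ is compact and contractible in $\Omega$. Then $H_q(A)=0$ for $q\geq n$. Moreover, $H_{n-1}(A)$ is isomorphic, naturally in $A$, to the group of sections of $\LL_n$ over $\Omega\setminus A$ which vanish outside a compact subset of $\Omega$.
\end{pro}

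\begin{proof}
The \v{C}ech homology of a compact subset of an $ANR$ is the inverse limit of the singular homology of its open neighborhoods \cite{ms}.

\textit{Claim $1$. $H^s_q(V)=0$ for all open $V\subset\Omega$ and $q\geq n$.}

An $n$-cycle in $V$ bounds in $X$. If it did not bound in $V$, it would define a non-zero \v{C}ech class on its carrier which dies in a larger compact set. This contradicts $n+1\notin\mathcal H_{X,G}$. Suppose the claim holds for $q$. By the Mayer--Vietoris sequence, $H^s_{q+1}(V_1)\oplus H^s_{q+1}(V_2)\to H^s_{q+1}(V_1\cup V_2)$ is onto for all open $V_1,V_2\subset\Omega$. Any cycle in $V$ lies in a finite union of open sets, each contractible in $V$. Hence $H^s_{q+1}(V)=0$.

\textit{Claim $2$. If $W\subset X$ is open and $C$ is closed in $W$, then taking germs gives an isomorphism $H^s_n(W,W\setminus C)\cong\Gamma_c(C;\LL_n)$.}

Put $T_q(K)=H^s_q(X,X\setminus K)$ for compact $K$. By Claim 1 and excision, $T_q(K)=0$ for $q>n$ if $K$ has a neighborhood contractible in $X$. The exact sequence
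$$T_{q+1}(K_1\cap K_2)\to T_q(K_1\cup K_2)\to T_q(K_1)\oplus T_q(K_2)\to T_q(K_1\cap K_2)$$
extends this to all compact $K$. A class in $T_n(K)$ with zero germs vanishes on each member of a finite closed cover of $K$, so it is zero by the same sequence. A section over $K$ is represented on each member of a finite closed cover. By the injectivity just proved, the representatives agree on intersections, so they can be glued one at a time. Thus $T_n(K)\cong\Gamma(K;\LL_n)$.

For open $O\Subset W$, excision and the sequence of a triple identify $H^s_n(O,O\setminus C)$ with the kernel of $T_n(C\cap\overline O)\to T_n(C\cap\bd O)$. This kernel is $\Gamma_c(C\cap O;\LL_n)$. Passing to the direct limit over $O$ proves the claim.

Because $n\in\mathcal H_{X,G}$, the map $H^s_{n-1}(V)\to H^s_{n-1}(X)$ is not injective for some open $V$. So $H^s_n(X,V)\neq0$, and $\LL_n\neq0$ by Claim 2. Claim 1 gives $H_q(A)=0$ for $q\geq n$. Finally, all sufficiently small open neighborhoods $V\Subset\Omega$ of $A$ are contractible in $\Omega$. For them,
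\begin{equation}\label{dual}
H^s_{n-1}(V)\cong H^s_n(\Omega,V)\cong\Gamma_c(\Omega\setminus V;\LL_n).
\end{equation}
The inverse limit over $V$ is the required isomorphism.
\end{proof}

\section{Local homology below the top dimension}

Until the proof of Theorem \ref{main}, $X$ is a locally homogeneous $ANR$-space, the coefficients are in a field $F$, and $L_q=L_q(F)$. We denote by $H^q$ and $H^q_c$ the unreduced sheaf cohomology with closed and with compact supports. For open $V$, the Borel--Moore homology is $\widehat H_q(V)=\operatorname{Hom}(H^q_c(V),F)$. We need three standard facts about $ANR$-spaces, see \cite[II.17, V.1--V.5 and V.12]{br2}.
\begin{itemize}
\item[(A)] If $V\Subset W$ are open, the maps $H^q(W)\to H^q(V)$, $H^q_c(V)\to H^q_c(W)$ and $H^s_q(V)\to H^s_q(W)$ have finite rank (Wilder's finiteness theorem).
\item[(B)] There is a complex $\cdots\to\DD_1\to\DD_0\to0$ of flabby sheaves with $H_q(\Gamma(V;\DD))=\widehat H_q(V)$, naturally in $V$. Its sections over $V$ are the duals of the compactly supported sections of the Godement resolution of $F$.
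\item[(C)] The homology sheaves of $\DD$ are the sheaves $\LL_q$, and $H_0(\Gamma_c(V;\DD))\cong F$ for non-empty connected open $V$.
\end{itemize}

Linearly independent elements of a stalk of $\LL_q$ are represented by cycles of $\DD_q$ over a connected open set. By Proposition \ref{uc}, these cycles have independent homology germs at every point of that set. If their number is $\dim L_q$, they give a basis of each of these stalks.

\begin{pro}\label{low}
If $L_q=0$ for $q<n$ and $0<\dim L_n<\infty$, then $X$ is an $F$-homology $n$-manifold.
\end{pro}

\begin{proof}
If $n=0$, then $X$ is discrete. Let $n\geq1$ and $r=\dim L_n$, and let $\mathcal Z\subset\DD_n$ be the sheaf of cycles. Then $0\to\mathcal Z\to\DD_n\to\cdots\to\DD_0\to0$ is a flabby resolution. So $H^j_c(V;\mathcal Z)=0$ for $j>n$ and all open $V$. By (C), $H^n_c(V;\mathcal Z)\cong F$ if $V$ is non-empty and connected.

Each point has a connected open neighborhood $\Omega$ on which there is a map $F^r\to\mathcal Z$ whose composition with $\mathcal Z\to\LL_n$ is an isomorphism. Thus the constant sheaf $F^r$ is a direct summand of $\mathcal Z|\Omega$. It follows that $H^j_c(V)=0$ for $j>n$ and all open $V\subset\Omega$. Hence $L_j=0$ for $j>n$ and, since cohomological dimension is local, $\dim_FX\leq n$. It also follows that $H^n_c(\Omega)^r$ embeds in $F$. But $\widehat H_n(\Omega)\neq0$, so $r=1$ and $\dim_FX=n$.
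\end{proof}

The next proposition is the main step. We count the cohomology classes of one continuum which link a second one. Too much local homology would force each of the two continua to carry more such classes than the other.

\begin{pro}\label{link}
Let $3\leq m\leq n$ and $2m\leq n+3$. Suppose that $L_n\neq0$ and that $L_q$ is finite-dimensional for $m<q\leq n$. Then $\dim L_m\leq1$.
\end{pro}

\begin{proof}
Assume $\dim L_m\geq2$. Put $r_m=2$ and $r_q=\dim L_q$ for $m<q\leq n$. On a non-empty connected open set $\Omega$ choose, for each $q\in[m,n]$, $r_q$ cycles of $\DD_q$ with independent homology germs. From now on all sheaves are restricted to $\Omega$.

Let $\mathcal P$ be the complex with zero differential having the constant sheaf $F^{r_q}$ in degree $q\in[m,n]$ and zero elsewhere. Our cycles define the first of two chain maps $\mathcal P\to\mathcal S\to\mathcal T$, where
$$\mathcal S=(\DD_{n+1}\to\cdots\to\DD_0),\quad
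\mathcal T=(\DD_n/\partial\DD_{n+1}\to\DD_{n-1}\to\cdots\to\DD_0),$$
and the second map is the projection. All three complexes are bounded. Write $\HH_i$ for hypercohomology in degree $-i$. By (B), $\HH_i(V;\mathcal S)=\widehat H_i(V)$ for $i\leq n$. For such $i$ we get homomorphisms, natural in the open set $V\subset\Omega$,
$$\theta_V^i\colon\HH_i(V;\mathcal P)=\bigoplus_{q=m}^nH^{q-i}(V)^{r_q}\longrightarrow\widehat H_i(V).$$

\textit{Claim $1$. For each non-empty open $B\subset\Omega$ there is a number $c(B)$ such that $\dim\ker\theta^i_V\leq c(B)$ whenever $m-1\leq i\leq n$ and $V$ is a connected open set with $B\subset V\subset\Omega$.}

Let $\mathcal C$ and $\mathcal C'$ be the mapping cones of $\mathcal P\to\mathcal S$ and $\mathcal P\to\mathcal T$. The kernel of $\theta^i_V$ is the image of the connecting homomorphism, which factors as
$$\HH_{i+1}(V;\mathcal C)\to\HH_{i+1}(V;\mathcal C')\to\HH_i(V;\mathcal P).$$
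On homology sheaves, $\mathcal P\to\mathcal T$ is an isomorphism in degrees $>m$ and is injective in degree $m$. So the homology sheaves of $\mathcal C'$ vanish above degree $m$, and the one in degree $m$ is $\mathcal Q=\LL_m/F^2$. Therefore $\HH_j(V;\mathcal C')=0$ for $j>m$ and $\HH_m(V;\mathcal C')=\Gamma(V;\mathcal Q)$. In particular, $\theta^i_V$ is injective for $i\geq m$.

The sheaf $\mathcal Q$ also has unique continuation. Indeed, over a small connected open set a section of $\mathcal Q$ lifts to a section $s$ of $\LL_m$. If $s$ agrees at one point with a linear combination of the two chosen sections, then by Proposition \ref{uc} it agrees with it throughout that set.

Fix $y\in B$. As $V$ is connected, $\Gamma(V;\mathcal Q)$ embeds in the stalk $\mathcal Q_y$. Hence
$$\dim\ker\theta^{m-1}_V\leq\rank\big(\HH_m(V;\mathcal C)\to\mathcal Q_y\big)\leq\rank\big(\HH_m(B;\mathcal C)\to\mathcal Q_y\big).$$
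The last rank does not depend on $V$. To see that it is finite, take an open $B_1\Subset B$ containing $y$. By (A), the composition
$$\HH_m(B;\mathcal C)\to\HH_{m-1}(B;\mathcal P)\to\HH_{m-1}(B_1;\mathcal P)$$
has finite rank. An element of its kernel, restricted to $B_1$, comes from $\widehat H_m(B_1)$. By (A) again, the image of $\widehat H_m(B_1)$ in the stalk at $y$ is finite-dimensional. This proves Claim 1.

Fix a non-empty connected open set $\Omega_1\Subset\Omega$. For open sets $V,V'\Subset\Omega_1$ with disjoint closures let
$$\ell_j(V,V')=\rank\big(H^j(\Omega\setminus\overline{V'})\to H^j(V)\big).$$
This number is finite by (A), and it does not increase when $V$ or $V'$ shrinks. For disjoint compact sets $K,K'\subset\Omega_1$ let $\lambda_j(K,K')$ be the minimum of $\ell_j(V,V')$ over all such neighborhoods $V\supset K$ and $V'\supset K'$. It is zero for $j<0$.

\textit{Claim $2$. For each non-empty open $B\subset\Omega_1$ there is a number $C(B)$ such that
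$$\lambda_{i-1}(K',K)\geq\sum_{q=m}^nr_q\lambda_{q-i}(K,K')-C(B)$$
whenever $m-1\leq i\leq n$ and $K,K'\subset\Omega_1$ are disjoint continua with $B\subset K$.}

Denote the sum by $\Sigma$. Choose neighborhoods $V\supset K$ and $V'\supset K'$ with $V$ connected and $\ell_{i-1}(V',V)=\lambda_{i-1}(K',K)$. Take an open $V''$ with $K'\subset V''\Subset V'$, and put $W=\Omega\setminus\overline{V''}$. The restriction $\HH_i(W;\mathcal P)\to\HH_i(V;\mathcal P)$ has rank at least $\Sigma$. By Claim 1 and the naturality of $\theta^i$, the restriction $\widehat H_i(W)\to\widehat H_i(V)$ has rank at least $\Sigma-c(B)$. It is the dual of the map $e$ in the commutative diagram with exact rows
$$\begin{array}{ccccc}
H^{i-1}_c(\Omega\setminus V)&\overset{\delta}{\longrightarrow}&H^i_c(V)&\longrightarrow&H^i_c(\Omega)\\[2pt]
\big\downarrow{\scriptstyle\rho}&&\big\downarrow{\scriptstyle e}&&\big\|\\[2pt]
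H^{i-1}(\overline{V''})&\longrightarrow&H^i_c(W)&\longrightarrow&H^i_c(\Omega).
\end{array}$$
Let $c_0$ be the largest of the finite ranks of $H^j_c(\Omega_1)\to H^j_c(\Omega)$, $j\leq n$. The image of $\delta$ has codimension at most $c_0$. So
$$\rank\rho\geq\rank(e\delta)\geq\Sigma-c(B)-c_0.$$
On the other hand, $\rho$ factors through $H^{i-1}(\Omega\setminus\overline V)\to H^{i-1}(V')$, whose rank is $\lambda_{i-1}(K',K)$. Thus Claim 2 holds with $C(B)=c(B)+c_0$.

\textit{Claim $3$. If $O\subset\Omega$ is non-empty, open and connected, and $S$ is closed in $O$ with $\dim S\leq1$, then $O\setminus S$ is non-empty and connected.}

Since $n\geq3$, we have $H^{n-1}_c(S)=H^n_c(S)=0$. So the restriction $\widehat H_n(O)\to\widehat H_n(O\setminus S)$ is an isomorphism. One of the chosen cycles gives a class $z\in\widehat H_n(O)$ all of whose germs are non-zero. In particular, $O\setminus S\neq\varnothing$. If $O\setminus S$ were the union of two disjoint non-empty open sets, the class equal to $z$ on one of them and to zero on the other would extend over $O$. This contradicts Proposition \ref{uc} and proves Claim 3.

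By Claim 3, Lemma \ref{basis} applies to $\Omega_1$. It provides disjoint continua $D,D'\subset\Omega_1$ with non-empty interiors such that $\Omega_1\setminus D$ and $\Omega_1\setminus D'$ are connected. Let $C$ be the larger of the numbers from Claim 2 for these two interiors. Consider any disjoint continua $K\supset D$ and $K'\supset D'$ in $\Omega_1$. Claim 2 with $i=m-1$ gives
$$\lambda_{m-2}(K',K)\geq\lambda_1(K,K')+\lambda_{n-m+1}(K,K')-C.$$
Here we used the terms $q=m$ and $q=n$ if $m<n$, and the equality $r_m=2$ if $m=n$. Because $2m\leq n+3$, we may also take $i=n-m+2$. Doing so with $K$ and $K'$ interchanged, and keeping only the term $q=n$, we get
$$\lambda_{n-m+1}(K,K')\geq\lambda_{m-2}(K',K)-C.$$
All these numbers are finite, so adding the two inequalities yields
\begin{equation}\label{bound}
\lambda_1(K,K')\leq2C.
\end{equation}

It remains to construct $K$ and $K'$ violating \eqref{bound}. Every non-empty connected open subset of $\Omega$ contains a simple closed curve. To find one, take an arc and, using Claim 3, join its ends by a second arc missing an interior point of the first. Fix an integer $N>2C$ and choose disjoint simple closed curves $J_1,\dots,J_N$ in $\Omega_1\setminus(D\cup D')$. Join each of them to $D$ by an arc in $\Omega_1\setminus D'$. Let $K$ be the union of $D$, the curves and the arcs, and let $K_0=D\cup J_1\cup\dots\cup J_N$. Since $\dim(K\setminus K_0)\leq1$, the map $H^1(K)\to H^1(K_0)$ is onto. Hence $\dim H^1(K)\geq N$. By continuity of cohomology, $K$ has an open neighborhood $O\Subset\Omega_1\setminus D'$ such that $H^1(O)\to H^1(K)$ has rank at least $N$.

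The set $\Omega_1\setminus K$ is connected, by Claim 3 applied to $\Omega_1\setminus D$. So it contains a continuum $K'\supset D'\cup\bd O$. Now $O\setminus K'$ is open and closed in $\Omega\setminus K'$, and therefore $H^1(\Omega\setminus K')\to H^1(K)$ has rank at least $N$. This map factors through each of the maps defining $\lambda_1(K,K')$. Thus $\lambda_1(K,K')\geq N>2C$, contrary to \eqref{bound}.
\end{proof}

\textit{Proof of Theorem \ref{crit}.}
Case (ii) is Proposition \ref{low}. For case (i), we first show that $L_q$ is finite-dimensional for every $q\leq n$. If $q\leq3$, then $L_q$ is isomorphic to the third local homology group of the locally homogeneous $ANR$-space $X\times\mathbb R^{3-q}$. Proposition \ref{link}, applied to that space with both indices equal to $3$, gives $\dim L_q\leq1$. Suppose some $L_m$ with $m\leq n$ is infinite-dimensional, and take the largest such $m$. Then $m\geq4$, and $2m\leq n+3$ by (i). This contradicts Proposition \ref{link}.

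Now let $k\leq n$ be the least integer with $L_k\neq0$. By Proposition \ref{low}, $X$ is an $F$-homology $k$-manifold. Since $L_n\neq0$, we have $k=n$. $\Box$

\smallskip
\textit{Proof of Corollary \ref{van}.}
If $L_q\neq0$ for some $q\leq3$, then $\dim_FX=q$ by Theorem \ref{crit}(i). This proves (1).

Let $\dim_FX=n<\infty$. Then $L_q=0$ for $q>n$, and $H^n_c(V)\neq0$ for some open $V$. As $H^{n+1}_c$ vanishes on all open sets, the Mayer--Vietoris sequence shows that $H^n_c(V)$ is generated by the images of the groups $H^n_c(V_\alpha)$, for any open cover $\{V_\alpha\}$ of $V$. So a non-zero element of $\widehat H_n(V)$ has a non-zero germ, and $L_n\neq0$. Now (2) follows from (1). For $n=4,5$, condition (i) of Theorem \ref{crit} involves only $q=n$, which gives (3). $\Box$

\smallskip
\textit{Proof of Theorem \ref{main}.}
We may assume that at least one pair $(G,n)$ as in the theorem exists. Fix an open neighborhood $\Omega\neq X$ of $x$ which is contractible in $X$. For each such pair, all stalks of $\LL_n$ are non-zero, by Proposition \ref{jb} and local homogeneity.

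We first check that $X\setminus\{x\}$ is connected. Take a connected open neighborhood $V\Subset\Omega$ of $x$, with $\overline V$ contractible in $\Omega$, which carries a non-zero section $s$ of $\LL_n$. Suppose $X\setminus\{x\}$ is the union of disjoint non-empty open sets $X_1,X_2$. Both of them meet $V$. Consider the section over $\Omega\setminus(\bd V\cup\{x\})$ equal to $s$ on $V\cap X_1$ and to zero elsewhere. Since $n\geq2$, the map $H_{n-1}(\bd V;G)\to H_{n-1}(\bd V\cup\{x\};G)$ is an isomorphism. By Proposition \ref{jb}, our section extends over $x$, contradicting Proposition \ref{uc}.

We choose the sets $U_k\subset\Omega$ inductively by Lemma \ref{basis}, with diameters tending to zero and with $\overline U_{k+1}$ contractible in $U_k$. We impose one more requirement. Enumerate the prime fields as $F_1,F_2,\dots$. Given $U_{k-1}$ and $U_k$, take open neighborhoods $V_0\Subset V_1\Subset U_{k-1}\setminus\{x\}$ of $\bd U_k$ with $V_1$ contractible in $U_{k-1}$. If $L_{q+1}(F_j)=0$, every reduced $q$-cycle of $V_1$ over $F_j$ bounds in $U_{k-1}\setminus\{x\}$. By (A), the image of $H^s_q(V_0;F_j)$ in $H^s_q(V_1;F_j)$ is finite-dimensional. So we can take $U_{k+1}$ so small that its closure misses $V_1$ and
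\begin{equation}\label{shell}
H^s_q(V_0;F_j)\to H^s_q(U_{k-1}\setminus\overline U_{k+1};F_j)
\end{equation}
is zero for all $j\leq k$ and $q\leq2$ with $L_{q+1}(F_j)=0$. The resulting basis does not depend on $(G,n)$.

Now fix $(G,n)$, and let $U=U_k$ with $k\geq2$. For compact $A\subset\overline U$, the sections in Proposition \ref{jb} extend by zero to $X\setminus A$. They vanish on the non-empty set $X\setminus\Omega$. By Proposition \ref{uc}, they vanish on the whole component of $X\setminus A$ containing $X\setminus\overline U$. Consequently,
\begin{equation}\label{sec}
H_{n-1}(\bd U;G)\cong\Gamma(U;\LL_n),
\end{equation}
and $H_{n-1}(A;G)=0$ whenever $X\setminus A$ is connected. The latter holds for $A=\overline U$ and for each proper closed subset $A$ of $\bd U$. By Proposition \ref{uc}, the groups $\Gamma(U_k;\LL_n)$ form an increasing sequence of subgroups of $L_n(G)\neq0$ whose union is $L_n(G)$. So almost all of them are non-zero. Together with Proposition \ref{jb}, this proves (2) and (3). If $\bd U\subset A\subsetneq\overline U$, then $U\setminus A\neq\varnothing$, and a non-zero section over $U$ stays non-zero on $U\setminus A$. This proves (1).

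Let $G$ be a field and $q\leq\min\{2,n-2\}$. If $L_{q+1}(G)\neq0$, then $X$ is a $G$-homology $(q+1)$-manifold by Theorem \ref{crit}, which is impossible because $L_n(G)\neq0$. So $L_{q+1}(G)=0$. Singular homology commutes with extension of the coefficient field. Hence \eqref{shell} is zero with coefficients in $G$ for almost all $k$. Every neighborhood of $\overline U_{k-1}\setminus U_{k+1}$ contains $U_{k-1}\setminus\overline U_{k+1}$, and (4) follows.

For (5), take a small open neighborhood $V$ of $\bd U$ which misses $x$. By \eqref{dual}, \eqref{sec} and Proposition \ref{uc}, the map $H_{n-1}(\bd U;G)\to H^s_{n-1}(V;G)$ is injective. It factors through the homology of a neighborhood $V'\Subset V$, so its rank is finite by (A). Thus the numbers $b_k$ are finite and non-decreasing, with limit $\dim L_n(G)$. If $n\leq3$, or if $n\leq5$ and this limit is finite, then $X$ is a $G$-homology $n$-manifold by Theorem \ref{crit}(i), and the limit is $1$. $\Box$

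\end{document}
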